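\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Dr}{\mathscr{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Ub}{U^{\mathrm b}}
\newcommand{\Ui}{U^{\mathrm{in}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vi}{\mathrm{i}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{\sc Failure of Finite Time Extinction for the Strongly Damped Nonlinear Schr\"odinger Equation with Smooth Data in Smooth Bounded Domains}
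\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The solutions of $\vi u_t+\Delta u+a|u|^{-(1-m)}u=f(t,x)$ with $H^2$ data are known to vanish in finite time in bounded domains of dimension $N\le3$. We show that in high dimension this is false even if all the data are $C^\infty$. Let $0<m<1$, $2\sqrt m\,\Im(a)>(1-m)|\Re(a)|$, $N\ge200$ and $T_0>0$. We construct a bounded $C^\infty$ domain and a $C^\infty$ source, equal to zero for $t\ge T_0$, such that the solution of the Dirichlet problem with $u(0)=0$ satisfies $u(t)\neq0$ for every $t\ge T_0$. The source is an arbitrarily small, compactly supported perturbation of one for which extinction occurs at time $T_0$. In the proof, the singularity of the damping term emits high frequency waves, and the boundary compresses them until the damping can hardly act on them.
\end{abstract}

\tableofcontents

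\section{Introduction}

We study the \textit{finite time extinction property} for the problem
\begin{gather}\label{nls}
\begin{cases}
\vi u_t+\Delta u+a|u|^{-(1-m)}u=f(t,x), & \text{in }(0,\infty)\times\Omega,\\
u=0, & \text{on }(0,\infty)\times\Gamma,\\
u(0)=u_0, & \text{in }\Omega.
\end{cases}
\end{gather}
Here $\Omega\subset\R^N$ is a bounded open set with boundary $\Gamma$, the source $f$ is switched off at some time $T_0$, and throughout the paper
\begin{gather}\label{ass}
0<m<1,\qquad a\in\C,\qquad 2\sqrt m\,\Im(a)>(1-m)|\Re(a)|.
\end{gather}
The property in question is that $u(t)=0$ for all large $t$.

It was discovered by Carles and Gallo~\cite{CG} on compact manifolds of dimension at most three; see also Carles and Ozawa~\cite{CO}. B\'egout and D\'{\i}az~\cite{BD} proved it for \eqref{nls} when $N\le3$, $\Gamma$ is $C^{1,1}$ and $u_0\in H^2(\Omega)\cap H^1_0(\Omega)$. Later works treat the whole space, general open sets, potentials and the saturated case $m=0$ (\cite{B,BD2,BD3,BD4}). Their extinction theorems are also confined to $N\le3$. For the Ginzburg--Landau equation, which has a diffusion term, there is no restriction on the dimension~\cite{BD5}.

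The condition $N\le3$ looks like a defect of the regularity theory. By \cite[Theorem~2.1]{BD}, in any dimension, a solution which stays bounded in $H^{[N/2]+1}(\Omega)$ vanishes in finite time, but the monotonicity method only gives a bound in $H^2(\Omega)$. Moreover, the linear equation keeps smooth compatible data smooth, and the ordinary differential equation $\vi u'+a|u|^{m-1}u=0$ drives bounded data to zero in a bounded time. It is thus natural to expect extinction in every dimension, at least when $\Omega$, $u_0$ and $f$ are smooth.

We prove that this is not so (Theorem~\ref{main}). \textit{For $N\ge200$ there are a bounded $C^\infty$ domain and a $C^\infty$ source, acting only during $[0,T_0]$, such that the solution which starts from $u_0=0$ never returns to zero.} To our knowledge, no such example with smooth data was known.

With smooth data, the concentration which defeats the damping has to be produced by the equation. We do this in three stages.
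\begin{enumerate}
\item \textit{Emission.} A smooth source can make the solution cross zero along a front which moves with a large speed $\lambda$. The term $|u|^{m-1}u$ is singular on the front, and it radiates a wave of frequency $\lambda$ and amplitude $\lambda^{-2-2m}$. This exponent does not depend on $N$.
\item \textit{Protection.} On top of the zero solution, such a small wave would be absorbed at once. On top of a nonzero solution $U$, it only feels the linearized damping $|U|^{m-1}$. We build $U$ so that this weight is integrable, up to the boundary.
\item \textit{Compression.} The wave bounces between two almost parallel faces of $\Omega$. A small smooth deformation of one face squeezes it by a power of $\lambda$ in $N-3$ directions, and keeps it squeezed for as long as we wish. For large $N$ its amplitude becomes huge, and the sublinear damping is negligible.
\end{enumerate}

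Several ingredients are classical. The emission is the analogue of the waves ahead of a moving obstacle (Lighthill~\cite{Li}) and of Cherenkov radiation in optical fibers (Akhmediev and Karlsson~\cite{AK}). That the zeros of a solution limit its regularity was shown, for superlinear powers, by Cazenave, Dickstein and Weissler~\cite{CDW}. In the compression we use that a slowly varying width acts as a potential (see Friedlander and Solomyak~\cite{FS}), and the adiabatic invariance of the harmonic oscillator (see Olver~\cite[Chapter~6]{Ol}). Adding up small perturbations at lacunary frequencies is a standard way to build smooth counterexamples (see Colombini and Spagnolo~\cite{CS}).

Section~\ref{abstract} contains a semi-abstract criterion for non-extinction, which is proved in Section~\ref{pfabstract}. The main theorem is stated in Section~\ref{mainsec} and proved in Section~\ref{pfmain}. The three stages are made precise in Section~\ref{blocks}, with proofs in Section~\ref{pfblocks}. Two auxiliary lemmas are left to an Appendix.

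We end with some notation. We write $\|\cdot\|$ for the $L^2$-norm in the space variables, and $d(x)=\dist(x,\Gamma)$. We set
\begin{gather*}
g(z)=|z|^{m-1}z,\qquad \cP(u)=\vi u_t+\Delta u+ag(u),\qquad
\cE(z_1,z_2)=(|z_1|+|z_2|)^{m-1}|z_1-z_2|^2,
\end{gather*}
with $g(0)=\cE(0,0)=0$. Note that
\begin{gather}\label{E}
\cE(p,p+w)\le\min\big\{|p|^{m-1}|w|^2,\ |w|^{m+1}\big\}.
\end{gather}
The real differentials of $g$ on $\C\setminus\{0\}$ are $g',g'',\dots$ Points of $\R^N$ are written $x=(x_1,x')$, and $B$ is the open unit ball of $\R^{N-1}$. A smooth function is \textit{flat} on a set if it vanishes there with all its derivatives. We fix $\chi_0\in\Dr((-1,1);[0,1])$, equal to $1$ on $[-\frac12,\frac12]$. An estimate with an exponent $\eps$ is meant for every $\eps>0$, with a constant depending on $\eps$.

\section{A semi-abstract result for non-extinction}\label{abstract}

We say that $w$ is \textit{admissible} on a bounded interval $I$ if
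\begin{gather*}
w\in L^\infty(I;H^1_0(\Omega))\cap W^{1,\infty}(I;L^2(\Omega))\quad\text{and}\quad\Delta w\in L^1(I;L^2(\Omega)).
\end{gather*}
Let $f\in W^{1,1}_{\rm loc}([0,\infty);L^2(\Omega))$. By \cite[Theorems~4.3 and~4.5]{BD}, problem \eqref{nls} with $u_0=0$ has a unique solution $u_f$ which is admissible on every bounded interval, and
\begin{gather}\label{contr}
\|u_f(t)-u_{\tilde f}(t)\|\le\int_0^t\|f(s)-\tilde f(s)\|\,\d s.
\end{gather}
In addition, $\|u_f(t)\|$ is nonincreasing on any interval where $f=0$.

The next theorem says that extinction fails if small smooth sources can produce, earlier and earlier, waves which remain concentrated for longer and longer.

\begin{thm}\label{crit}
Let $0<t_\infty<T_0$, and let $f_0\in C^\infty([0,\infty)\times\overline\Omega)$ vanish for $t\ge T_0$. For all large $j\in\N$, let $t_j^\star\in(t_\infty,T_0)$, let $f_j\in\Dr((t_\infty,t_j^\star)\times\Omega)$, and let $W_j$ be admissible on $(t_j^\star,j)$, with $M_j=\|W_j(t_j^\star)\|>0$. Assume that, as $j\to\infty$,
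\begin{gather}
t_j^\star\to t_\infty,\qquad f_j\to0\ \text{ in }\Dr((0,T_0)\times\Omega),\label{c1}\\
\|u_{f_0+f_j}(t_j^\star)-u_{f_0}(t_j^\star)-W_j(t_j^\star)\|=o(M_j),\label{c2}\\
\int_{t_j^\star}^j\|(\vi\partial_t+\Delta)W_j\|\,\d t=o(M_j),\qquad
\int_{t_j^\star}^j\!\int_\Omega|W_j|^{m+1}\d x\,\d t=o(M_j^2).\label{c3}
\end{gather}
Then for any $k\in\N$ and $\delta>0$ there is $F\in\Dr((0,T_0)\times\Omega)$ such that $\|F\|_{C^k}\le\delta$ and $u_{f_0+F}(t)\neq0$ for every $t\ge T_0$.
\end{thm}

All our comparisons with the true solution rest on the following estimate. Its point is that the linear and the nonlinear parts of the equation may be evaluated on different functions.

\begin{prop}\label{stab}
Let $u$ and $w$ be admissible on $I=(s_1,s_2)$, and let $p\in L^\infty(I;L^2(\Omega))$. Assume that
\begin{gather*}
\cP(u)=f,\qquad \vi w_t+\Delta w+ag(p)=f+e.
\end{gather*}
Then, with $C=C(a,m)$,
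\begin{gather*}
\sup_I\|u-w\|\le C\Big(\|u(s_1)-w(s_1)\|+\int_I\|e\|\,\d t+\Big(\int_I\!\int_\Omega\cE(p,w)\,\d x\,\d t\Big)^{\frac12}\Big).
\end{gather*}
\end{prop}

\section{Failure of finite time extinction for smooth data}\label{mainsec}

\begin{thm}\label{main}
Assume \eqref{ass}, and let $N\ge200$ and $T_0>0$. There exist a bounded connected open set $\Omega\subset\R^N$ with $C^\infty$ boundary and a function $f_0\in C^\infty([0,\infty)\times\overline\Omega)$, flat at $t=0$ and equal to zero for $t\ge T_0$, with the following properties.
\begin{enumerate}
\item[$1)$] The solution of \eqref{nls} with $u_0=0$ and $f=f_0$ vanishes for $t\ge T_0$.
\item[$2)$] For any $k\in\N$ and $\delta>0$ there is $F\in\Dr((0,T_0)\times\Omega)$, with $\|F\|_{C^k}\le\delta$, such that the solution of \eqref{nls} with $u_0=0$ and $f=f_0+F$ satisfies
\begin{gather*}
\forall t\ge T_0,\quad\|u(t)\|_{L^2(\Omega)}>0.
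\end{gather*}
\end{enumerate}
\end{thm}

\begin{rmk}
Some comments are in order.
\begin{enumerate}
\item[1)] The data satisfy every hypothesis of the extinction theorem \cite[Theorem~3.2~a)]{BD} except $N\le3$. So no smoothness or compatibility condition can replace the restriction on the dimension. The bound in $H^{[N/2]+1}(\Omega)$ assumed in \cite[Theorem~2.1]{BD} can be neither dropped nor derived from the smoothness of the data. The solution still tends to zero, by \cite[Theorem~3.6]{BD}.
\item[2)] The domain can be taken diffeomorphic to a ball and as close as we wish, in $C^\infty$, to a fixed convex domain with two flat faces.
\item[3)] We have not optimized the number $200$. The theorem says nothing about $4\le N<200$, or about equality in the last condition of \eqref{ass}. The source is used in an essential way, and we do not know whether a smooth initial datum with $f=0$ can have the same effect.
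\end{enumerate}
\end{rmk}

\section{Background solutions, emission and compression}\label{blocks}

We shall prescribe a function $U$ and define $f_0=\cP(U)$. The difficulty is that $\cP(U)$ has to be smooth where $U$ vanishes. We first deal with the boundary.

\begin{prop}[\textbf{Boundary layer}]\label{layer}
Let $\Omega$ be bounded with $C^\infty$ boundary, and let $T_0,d_0>0$. There is a function $\Ub$, admissible on bounded intervals, smooth in $(0,T_0)\times\Omega$, and equal to zero for $t=0$ and $t\ge T_0$, such that:
\begin{enumerate}
\item[$1)$] $\cP(\Ub)$ belongs to $C^\infty([0,\infty)\times\overline\Omega)$ and is flat at $t=0$;
\item[$2)$] $\Ub(t,x)$ is real and positive if $0<t<T_0$ and $d(x)\ge d_0$;
\item[$3)$] $|\Ub(t,x)|\ge c\,d(x)$ for $t\in[\frac14T_0,\frac34T_0]$, for some $c>0$.
\end{enumerate}
\end{prop}

In the interior we need infinitely many crossings of zero. Fix open balls $B_j\subset\frac12B$, $j\ge1$, which shrink to the origin and whose closures are disjoint and do not contain it. Given nonempty compact sets $K_j'\subset B_j$, put
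\begin{gather*}
K_j=[\tfrac12,1]\times K_j',\qquad K=\big([\tfrac12,1]\times\{0\}\big)\cup\bigcup_{j\ge1}K_j.
\end{gather*}
Let $d_K$ be a regularized distance to the compact set $K$. Thus $d_K$ is comparable to $\dist(\cdot,K)$, is smooth outside $K$, and satisfies $|\partial^\alpha d_K|\le C_\alpha d_K^{1-|\alpha|}$ (\cite[Chapter~VI, Theorem~2]{St}). The function $b=e^{-1/d_K}$ is smooth, vanishes exactly on $K$, and satisfies $|\partial^\alpha b|\le Cb^{1-\eps}$ on bounded sets.

Take $\chi_j\in\Dr((0,3)\times B_j;[0,1])$, equal to $1$ near $K_j$. Choose $\theta_j>0$ so small that $\theta_j\|\chi_j\|_{C^j}$ is less than $2^{-j-3}T_0$ and less than the infimum of $b$ on $\{0<\chi_j<1\}$. Set
\begin{gather*}
t_\infty=\tfrac12T_0,\qquad t_j=t_\infty+\theta_j,\qquad\cT=\{t_\infty,t_1,t_2,\dots\},\\
\Theta=t_\infty+\sum_j\theta_j\chi_j,\qquad\zeta(t,x)=t-\Theta(x)+\vi b(x).
\end{gather*}
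Then $\Theta$ is smooth and $|\partial^\alpha\Theta|\le C_\alpha b$ for $\alpha\ne0$. At each point either $\Theta\in\cT$ or $|\Theta-t_\infty|\le b$. Also, each bounded gap of $\cT$ ends at some $t_j$ and has length at most $\theta_j$. Hence
\begin{gather}\label{dist}
|\zeta(t,x)|\ge\tfrac12\dist(t,\cT),\qquad\dist(\cdot,\cT)^{m-1}\in L^1_{\rm loc}(\R).
\end{gather}
For $\nu\in\R$, let $S^\nu$ be the space of smooth functions $\sigma$ on $\{\zeta\ne0\}$ such that, on bounded sets and for all $k$ and $\alpha$,
\begin{gather*}
|\partial_t^k\partial_x^\alpha\sigma|\le C|\zeta|^{\nu-k-\eps}.
\end{gather*}
The elements of $S^\infty=\bigcap_\nu S^\nu$, extended by zero, are smooth on $\R^{1+N}$.

\begin{prop}[\textbf{Crossings of zero}]\label{cross}
There is $\phi\in S^{1+m}$, supported in an arbitrarily small neighborhood of $\{\zeta=0\}$, such that $|\phi|\le\frac12|\zeta|$ and $\Ui=\zeta+\phi$ satisfies
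\begin{gather*}
\cP(\Ui)-(\vi+\Delta\zeta)\in S^\infty.
\end{gather*}
In particular, $\cP(\Ui)$ is smooth.
\end{prop}

The function $\Ui$ vanishes on $\{t_j\}\times K_j$. Tilting this set into the front $t=t_j+hx_1$ produces a wave of frequency $1/h$. Put
\begin{gather*}
\gamma=-am\int_\R e^{\vi s}|s|^{m-1}\d s\neq0.
\end{gather*}

\begin{prop}[\textbf{Emission}]\label{emit}
Fix $j$ and $\tau>0$. For small $h>0$, let $J=[t_j,t_j+\frac32h]$. There are functions $p_h$ and $F_h$ on $\R^{1+N}$ and a Lipschitz function $r_h$ on $J\times\R^N$ with the following properties as $h\to0$.
\begin{enumerate}
\item[$1)$] The functions $p_h-\Ui$ and $F_h$ are supported in a fixed compact subset of $(t_j-\tau,t_j+\tau)\times(\frac14,\frac54)\times B_j$, near which $p_h$ is smooth. The function $F_h$ is smooth and tends to $0$ in $C^\infty$. For $t\ge t_j+\frac32h$ we have $|p_h|\ge\frac1{24}\dist(t,\cT)$.
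\item[$2)$] The function $r_h(t)$ is supported in $[\frac1{16},\frac{11}4]\times B_j$, and
\begin{gather*}
\int_\R\big\|\cP(p_h)-\cP(\Ui)-F_h+\mathbf 1_J(\vi\partial_t+\Delta)r_h\big\|\,\d t=o(h^{2+2m}),\\
\int_J\int|p_h|^{m-1}|r_h|^2\d x\,\d t=o(h^{4+4m}).
\end{gather*}
\item[$3)$] In $L^2(\R^N)$ we have $r_h(t_j)=o(h^{2+2m})$ and
\begin{gather*}
r_h(t_j+\tfrac32h)=\gamma h^{2+2m}e^{\vi(x_1-\frac32)/h}\,\mathbf 1_{[2,\frac52]\times K_j'}+o(h^{2+2m}).
\end{gather*}
\end{enumerate}
\end{prop}

The last statement is linear. It is the only place where the dimension matters.

\begin{prop}[\textbf{Compression}]\label{comp}
Let $N\ge200$, let $B_\star\subset\R^{N-1}$ be an open ball and let $0<\tau\le T$. There is a set $K'\subset B_\star$, the product of a closed square and a closed ball, with the following property. Let $\varphi$ be a test function in the interior of $K'$, and let $\Sigma(\xi)=\sum_lc_le^{\vi l\xi}$ be a trigonometric polynomial. For large $\lambda\in\N$ there are
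\begin{itemize}
\item a function $E\ge1$, with $E-1\in\Dr(B_\star)$ and $E\to1$ in $C^\infty$ as $\lambda\to\infty$;
\item a smooth function $V$ on $[0,T]\times\{0\le x_1E(x')\le\pi\}$, which vanishes on the two faces and for $x'$ outside a compact subset of $B_\star$,
\end{itemize}
such that, as $\lambda\to\infty$,
\begin{gather}
\big\|V(0)-\big(e^{\vi\lambda x_1}\Sigma(x_1)-e^{-\vi\lambda x_1}\Sigma(-x_1)\big)\varphi(x')\big\|
+\sup_{[0,T]}\|(\vi\partial_t+\Delta)V\|\to0,\label{V1}\\
\int\sup_{x_1}|V(t,x)|^2\d x'\le4\Big(\sum_l|c_l|\Big)^2\|\varphi\|^2\quad\text{for }0\le t\le T,\label{V2}\\
\int|V(t,x)|^{m+1}\d x\le C\lambda^{-4(1-m)}\quad\text{for }\tau\le t\le T.\label{V3}
\end{gather}
\end{prop}

\section{Proof of the semi-abstract result}\label{pfabstract}

We use two inequalities. There are $c,C,\theta_0>0$ such that, for $z_1\ne z_2$ and $|\theta|\le\theta_0$,
\begin{gather}
|g(z_1)-g(z_2)|\le C(|z_1|+|z_2|)^{m-1}|z_1-z_2|,\label{g1}\\
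\Re\Big(-\vi e^{\vi\theta}a\big(g(z_1)-g(z_2)\big)\overline{(z_1-z_2)}\Big)\ge c\,\cE(z_1,z_2).\label{g2}
\end{gather}
The first follows from the mean value theorem if $|z_1-z_2|\le\frac12\max|z_i|$, and is obvious otherwise. For the second, let $Z=(g(z_1)-g(z_2))\overline{(z_1-z_2)}$. Since $g'(z)\ge m|z|^{m-1}$ as a symmetric map of $\R^2$, we have $\Re(Z)\ge m\cE(z_1,z_2)$. By Liskevich and Perel'muter~\cite[Lemma~2.2]{LP}, $2\sqrt m\,|\Im(Z)|\le(1-m)\Re(Z)$. As $e^{\vi\theta}a$ satisfies the strict inequality in \eqref{ass} for small $\theta$, \eqref{g2} follows.

\begin{proof}[\bf Proof of Proposition~\ref{stab}]
The argument is that of the quasi-norm estimates of Barrett and Liu~\cite{BL}. We have
\begin{gather*}
\frac12\frac{\d}{\d t}\|u-w\|^2\le\int_\Omega\Re\Big(\vi a\big(g(u)-g(p)\big)\overline{(u-w)}\Big)\d x+\|e\|\,\|u-w\|.
\end{gather*}
Write $u-w=(u-p)+(p-w)$. By \eqref{g1} and \eqref{g2}, the integrand is at most
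\begin{gather*}
(|u|+|p|)^{m-1}|u-p|\,\big(C|p-w|-c|u-p|\big).
\end{gather*}
This is nonpositive unless $|u-p|\le\frac Cc|p-w|$. In that case it is at most $C'\cE(p,w)$, because $|u|+|p|$ is comparable to $|p|+|u-p|$, and $r\mapsto(|p|+r)^{m-1}r$ is increasing. We integrate in time and take the supremum.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{crit}]
\textbf{Step 1.} Let $G\in\Dr((t_\infty,T_0)\times\Omega)$ and $T\ge T_0$. Put $v=u_{f_0+G}$ and $v_j=u_{f_0+G+f_j}$. We claim that $v_j(T)\ne v(T)$ for all large $j$.

For large $j$ we have $j>T$, and $G=0$ for $t\le t_j^\star$. So $v$ and $v_j$ agree at time $t_j^\star$ with $u_{f_0}$ and $u_{f_0+f_j}$, and afterwards they have the same source. Apply Proposition~\ref{stab} on $(t_j^\star,T)$ with $u=v_j$, $p=v$ and $w=v+W_j$. By \eqref{E}, \eqref{c2} and \eqref{c3},
\begin{gather*}
\|v_j(T)-v(T)-W_j(T)\|=o(M_j).
\end{gather*}
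By \eqref{c3} we also have $\|W_j(T)\|=M_j+o(M_j)$. The claim follows.

\textbf{Step 2.} Starting from $G_0=0$, we construct $G_l\in\Dr((t_\infty,T_0)\times\Omega)$, $l\ge1$, such that
\begin{gather*}
n_l=\|u_{f_0+G_l}(T_0+l)\|>0.
\end{gather*}
By Step~1, for any large $j$, one of the choices $G_l=G_{l-1}$ and $G_l=G_{l-1}+f_j$ works. By \eqref{c1} we may require that
\begin{gather*}
\|G_l-G_{l-1}\|_{C^{k+l}}\le2^{-l}\delta,\qquad\int_0^\infty\|G_l-G_{l-1}\|\,\d t\le2^{-l}n_i\quad\text{for }1\le i<l.
\end{gather*}
Then $G_l$ converges in $\Dr((0,T_0)\times\Omega)$ to some $F$ with $\|F\|_{C^k}\le\delta$. By \eqref{contr}, $\|u_{f_0+F}(T_0+l)\|\ge\frac12n_l$ for every $l\ge1$. Since the norm is nonincreasing after $T_0$, the theorem is proved.
\end{proof}

\section{Proofs of the background, emission and compression results}\label{pfblocks}

We use Borel's summation procedure several times, in the following form. If $\psi\in S^\nu$, then $\chi_0(|\zeta|/\delta)\psi$ differs from $\psi$ by an element of $S^\infty$. As $\delta\to0$, it tends to $0$ in the Fr\'echet space $S^{\nu'}$, for any $\nu'<\nu$. So, when an iteration produces corrections of increasing orders $\nu_k\to\infty$, we can truncate each of them in such a way that their series converges, and that its tail from the index $k$ on lies in $S^{\nu_k}$.

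\begin{proof}[\bf Proof of Proposition~\ref{cross}]
We have $\zeta\in S^1$. If $\psi\in S^1$ and $|\psi|\le\frac34|\zeta|$, then $g^{(k)}(\zeta+\psi)\in S^{m-k}$, by homogeneity. Moreover,
\begin{gather}\label{I}
\mathcal I\sigma(t,x)=\int_{\Theta(x)}^t\sigma(t',x)\,\d t'\quad\text{maps $S^\nu$ into $S^{\nu+1}$, for $\nu>-1$.}
\end{gather}
Indeed, the change of variable $s=t-\Theta(x)$ preserves the estimates which define $S^\nu$, because $|\partial^\alpha\Theta|\le C|\zeta|$ for $\alpha\neq0$. After this change we may differentiate under the integral sign, and $|\int_0^s|s'+\vi b|^{\nu-\eps}\d s'|\le C|\zeta|^{\nu+1-\eps}$.

We start with $\phi=0$. The error $\cP(\zeta+\phi)-(\vi+\Delta\zeta)$ is then $ag(\zeta)\in S^m$. If at some step the error is $\sigma\in S^\nu$ with $\nu\ge m$, we add to $\phi$ a truncation $\psi\in S^{\nu+1}$ of $\vi\mathcal I\sigma$. The truncations are chosen so that the sum of the moduli of all corrections is at most $\frac12|\zeta|$. Modulo $S^\infty$, the new error is
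\begin{gather*}
\Delta\psi+a\big(g(\zeta+\phi+\psi)-g(\zeta+\phi)\big)\in S^{\nu+m}.
\end{gather*}
Borel summation ends the proof.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{layer}]
We decrease $d_0$ so that normal coordinates $(\bar x,d)\in\Gamma\times[0,d_0]$ are defined. In them $\Delta=\partial_d^2+H\partial_d+\Delta_d$, where $H$ is smooth and $\Delta_d$ is tangential. We extend the coefficients to all $d\ge0$, with bounded derivatives. Let
\begin{gather*}
q=\frac2{1-m},\qquad\kappa(t)=\kappa_0\exp\Big(-\frac1{t(T_0-t)}\Big),\qquad\xi=\frac d\kappa,
\end{gather*}
where $\kappa_0>0$ is small. Then $|\kappa^{(k)}|\le C\kappa^{1-\eps}$. For a function $V(t,\bar x,\xi)$, since $qm=q-2$,
\begin{gather*}
\cP(\kappa^qV)-\cP(\kappa^q)=\kappa^{q-2}\mathcal N(V),\qquad
\mathcal N(V)=V_{\xi\xi}+a\big(g(V)-1\big)+\mathcal R(V-1),\\
\mathcal R=\kappa H\partial_\xi+\kappa^2\Delta_d+\vi\kappa^2\partial_t+\vi\kappa\kappa'(q-\xi\partial_\xi).
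\end{gather*}
Let $\cA^{k,l}$ be the space of smooth functions on $(0,T_0)\times\Gamma\times(0,\infty)$ which are $O(\kappa^{k-\eps}\xi^l(1+\xi)^{-M})$ for every $M$, together with all their derivatives with respect to $\partial_t$, $\partial_{\bar x}$ and $\xi\partial_\xi$. Then $\mathcal R$ maps $\cA^{k,l+1}$ into $\cA^{k+1,l}$.

Let $P$ be the profile of Lemma~\ref{profile}. We consider functions $V\in P+\cA^{1,1}$ with $|V-P|\le\frac14|P|$. Suppose that $V$ and $V+\psi$ are of this type, and that $\psi\in\cA^{k,l+1}$ with $k\ge1$, $l\ge0$. As $|P|$ is comparable to $\min\{\xi,1\}$, Taylor's formula gives
\begin{gather}\label{lin}
\mathcal N(V+\psi)-\mathcal N(V)-\psi_{\xi\xi}-ag'(P)\psi\in\cA^{k+1,l},\qquad g'(P)\psi\in\cA^{k,l}.
\end{gather}

\textbf{Step 1: an error which is flat in $\kappa$.} We have $\mathcal N(P)=\mathcal R(P-1)\in\cA^{1,0}$. If $\mathcal N(V)\in\cA^{k,0}$, Lemma~\ref{profile} gives $\psi\in\cA^{k,1}$, with $\psi_{\xi\xi}\in\cA^{k,0}$, such that
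\begin{gather*}
\psi_{\xi\xi}+ag'(P)\psi=-\mathcal N(V).
\end{gather*}
We add $\chi_0(\kappa/\delta)\psi$ to $V$, with $\delta$ small. By \eqref{lin}, the new error lies in $\cA^{k+1,0}$. Borel summation, applied to the corrections and to their second derivatives in $\xi$, gives $V$ with $|V-P|\le\frac18|P|$ and $\mathcal N(V)\in\cA^{\infty,0}$.

\textbf{Step 2: an error which is also flat in $\xi$.} If $\mathcal N(V)\in\cA^{\infty,l}$, we add to $V$ the function
\begin{gather*}
\psi=-\chi_0(\xi/\delta)\int_0^\xi(\xi-\xi')\,\mathcal N(V)\,\d\xi'\in\cA^{\infty,l+2}.
\end{gather*}
By \eqref{lin}, the new error lies in $\cA^{\infty,l+1}$. A second summation gives $V$ with $|V-P|\le\frac14|P|$ and $\mathcal N(V)\in\cA^{\infty,\infty}$. As a function of $(t,x)$, this error is smooth up to $\Gamma$, and flat at $t=0$ and $t=T_0$.

\textbf{Step 3: conclusion.} Set $\Ub=\kappa^q\big(1+\chi_0(d/d_0)(V-1)\big)$ for $0<t<T_0$, and $\Ub=0$ otherwise. For $d\ge\frac12d_0$, the function $V-1$ is flat at $t=0$ and $t=T_0$, and $|V-1|\le\frac12$ if $\kappa_0$ is small. So the cut-off does not affect the smoothness of $\cP(\Ub)$, and 1)--3) hold. Finally, $\Ub$ is Lipschitz and vanishes on $\Gamma$, and $\Delta\Ub$ is bounded by 1). Hence $\Ub$ is admissible.
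\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{emit}]
We translate time so that $t_j=0$, and we write $U=\Ui$. Let $\cO$ be the product of $(-\tau,\tau)$ and an open neighborhood of $K_j$, relatively compact in $(\frac14,\frac54)\times B_j$, on which $\chi_j=1$. We call $s$ the time variable of functions on $\cO$, so that $\zeta=s+\vi b(x)$. For small $\delta>0$, the set $\cK=\cO\cap\{|\zeta|\le\delta\}$ is compact. The substitution $s=t-hx_1$ turns $\cP$ into
\begin{gather*}
\cP_h=\cP-2h\partial_1\partial_s+h^2\partial_s^2.
\end{gather*}
We also put $\cD=\vi\partial_s+h^2\partial_s^2$.

\textbf{Step 1: the non-oscillating part.} Let $\mathcal L=\vi\partial_s+\Delta+ag'(U)$. For $\sigma\in S^\nu$ with $\nu>-1$, we have $\mathcal L(-\vi\mathcal I\sigma)-\sigma\in S^{\nu+m}$. By iteration and Borel summation, there is $v\in S^{\nu+1}$, supported in $\cK$, with $\mathcal Lv=\sigma$ in $\cO$ modulo $S^\infty$. In this sense we solve
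\begin{align*}
\mathcal LU_1&=2\partial_1\partial_s\phi,\\
\mathcal LU_2&=-\partial_s^2\phi+2\partial_1\partial_sU_1-\tfrac a2g''(U)(U_1,U_1),\\
\mathcal LU_3&=-\partial_s^2U_1+2\partial_1\partial_sU_2-ag''(U)(U_1,U_2)-\tfrac a6g'''(U)(U_1,U_1,U_1).
\end{align*}
This gives $U_1\in S^{1+m}$ and $U_2,U_3\in S^m$. We call $e_1,e_2,e_3\in S^\infty$ the differences between the left and right sides. The equations for $\phi$ and $U_2$ show that
\begin{gather}\label{lead}
\vi\partial_s\phi+ag(\zeta)\in S^{2m},\qquad\vi\partial_sU_2+\partial_s^2\phi\in S^{2m-1}.
\end{gather}
Let $\beta=1-\chi_0(|\zeta|/h^2)$ and
\begin{gather*}
\Phi=\phi+hU_1+h^2U_2+h^3U_3,\qquad\tilde p=\zeta+\beta\Phi,\\
G_h=\cP(U)+he_1+h^2e_2+h^3e_3,\qquad R=\cP_h(\tilde p)-G_h.
\end{gather*}
The functions $\tilde p$ and $G_h$ are smooth. Outside $\cK$ we have $\tilde p=U$ and $R=0$, and we extend $R$ by zero. Since $h^2\le2|\zeta|$ on $\supp\beta$, the family $\beta\Phi$ is bounded in $S^{1+m}$, and $|\beta\Phi|\le\frac34|\zeta|$ for small $h$.

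Where $|\zeta|\le h^2$, it follows that $R$ satisfies the estimates of $S^m$, uniformly in $h$. Where $|\zeta|\ge h^2$, we expand $g$ around $U$ to third order. The terms of order $h$, $h^2$ and $h^3$ cancel, and
\begin{gather}\label{Rout}
R=h^4\partial_s^2U_2+h^5\partial_s^2U_3-2h^4\partial_1\partial_sU_3+h^4\sigma_h.
\end{gather}
Here $\sigma_h$ collects the remaining nonlinear terms. The worst of them is $\frac a2g''(U)(U_2,U_2)$, and $\sigma_h$ satisfies the estimates of $S^{3m-2}$ uniformly in this region. The two regions together give
\begin{gather}\label{R}
|\partial_x^\alpha R|+|s\,\partial_s\partial_x^\alpha R|\le C\mathfrak m(s),\qquad\mathfrak m(s)=h^{4-\eps}(h^2+|s|)^{m-2}.
\end{gather}
We shall use that
\begin{gather}\label{m}
\|\mathfrak m\|_{L^1(\R)}\le Ch^{2+2m-\eps},\qquad\|\mathfrak m\|_{L^2(\R)}\le Ch^{1+2m-\eps},\qquad
\int_{|s|\ge h/16}\mathfrak m\,\d s\le Ch^{3+m-\eps}.
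\end{gather}
The last quantity is $o(h^{2+2m})$, because $m<1$.

\textbf{Step 2: the source.} Take $\chi\in\Dr(\cO;[0,1])$, equal to $1$ near $\cK$. Set
\begin{gather*}
p_h(t,x)=\tilde p\big(t-h\chi(t,x)x_1,x\big)\ \text{ in }\cO,\qquad p_h=U\ \text{ elsewhere},
\end{gather*}
and define $F_h$ by
\begin{gather}\label{Fh}
\cP(p_h)=\cP(U)+F_h+R(t-hx_1,x).
\end{gather}
In a fixed neighborhood of $\cK$, we have $F_h=G_h(t-hx_1,x)-\cP(U)$. In $\cO$, away from $\cK$, the function $p_h$ is a smooth $O(h)$ deformation of the smooth nonvanishing function $U$. Outside $\supp\chi$ we have $F_h=0$. Hence $F_h$ is smooth and tends to $0$ in $C^\infty$. In $\cO$ we have
\begin{gather}\label{plow}
|p_h|\ge\tfrac14|t-h\chi x_1|,
\end{gather}
which is at least $t/24$ when $t\ge\frac32h$. With \eqref{dist}, this proves 1).

\textbf{Step 3: two moments of $R$.} We claim that, in $L^2(\R^N)$,
\begin{gather}\label{mom}
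h^{-2-2m}\int_\R R\,\d s\to0,\qquad\vi h^{-2-2m}\int_\R e^{\vi s/h^2}R\,\d s\to\gamma\mathbf 1_{K_j}.
\end{gather}
Let $Y=(\beta-1)\phi+h^2\beta U_2$, and define $R'$ by
\begin{gather*}
R=\cD Y-\vi h^2\partial_sU_2+R'.
\end{gather*}
Where $|\zeta|\ge h^2$, $R'$ is the sum of the last three terms in \eqref{Rout}. Where $|\zeta|\le h^2$,
\begin{gather*}
R'=\big(\vi\partial_s\phi+ag(\zeta)\big)+h^2\big(\vi\partial_sU_2+\partial_s^2\phi\big)+O(h^{4m-\eps}+h^{1+2m-\eps}).
\end{gather*}
By \eqref{lead} we get, uniformly in $x$,
\begin{gather*}
\int_\R|R'|\,\d s\le Ch^{-\eps}\big(h^{2+4m}+h^{3+2m}+h^4\big)=o(h^{2+2m}).
\end{gather*}
For each $x$, the functions $Y\in W^{2,1}(\R)$ and $U_2\in W^{1,1}(\R)$ have compact support in $s$. The transpose of $\cD$ annihilates $1$ and $e^{\vi s/h^2}$. This proves the first limit in \eqref{mom}, and it reduces the second to the study of
\begin{gather*}
A_h(x)=h^{-2m}\int_\R e^{\vi s/h^2}\partial_sU_2\,\d s.
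\end{gather*}
Suppose that $\sigma$ has compact support and $|\sigma|+|s\sigma'|\le C|s|^{\nu}$, with $-1<\nu<0$. Splitting at $|s|=h^2$ and integrating by parts gives $\int e^{\vi s/h^2}\sigma\,\d s=O(h^{2\nu+2})$. By \eqref{lead}, $\partial_sU_2+a\partial_s(g(\zeta))\in S^{2m-1}$. So this bound applies to $\partial_sU_2$ with $\nu=m-1$, and $A_h$ is uniformly bounded.

If $x\notin K_j$, then $U_2(\cdot,x)$ is smooth and $A_h(x)\to0$. If $x\in K_j$, then $\partial_sU_2=-am|s|^{m-1}\chi_0(s)+\sigma$, where $\sigma$ is as above with some $\nu>m-1$. Hence $A_h(x)\to\gamma$. Dominated convergence gives \eqref{mom}.

\textbf{Step 4: the oscillating part.} Let
\begin{gather*}
\rho_0(s,x)=\vi\int_{-\infty}^sR(s',x)\,\d s',\qquad
\rho_1(s,x)=\vi\int_s^\infty e^{\vi(s'-s)/h^2}R(s',x)\,\d s'.
\end{gather*}
Then $\partial_s\rho_0=\vi R$ and $(\vi+h^2\partial_s)\rho_1=-\vi h^2R$. By \eqref{R} and \eqref{m}, the functions $\rho_0$, $\rho_1$ and their derivatives in $x$ are $O(h^{2+2m-\eps})$. Let $\eta(x_1)$ be smooth, equal to $0$ for $x_1\le\frac1{16}$ and to $1$ for $x_1\ge\frac18$. For $t\in J$, set
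\begin{gather*}
r_h(t,x)=\rho_0(s,x)+\eta(x_1)\rho_1(s,x^*),\qquad s=t-hx_1,\qquad x^*=\Big(\frac{2t}h-x_1,\ x'\Big).
\end{gather*}
The point $x^*$ accounts for the group velocity $2/h$ of the wave, which is twice the speed of the front. Note that $x_1^*-x_1=2s/h$. The support of $r_h$ is as stated. A direct computation gives
\begin{align*}
(\vi\partial_t+\Delta)[\rho_0(s,x)]&=\big(-R+\vi h^2\partial_sR-2\vi h\partial_1R+\Delta\rho_0\big)(s,x),\\
(\vi\partial_t+\Delta)[\rho_1(s,x^*)]&=\big(-\vi h^2\partial_sR-2\vi h\partial_1R+\Delta\rho_1\big)(s,x^*).
\end{align*}
By \eqref{R} and the mean value theorem, $h^2|\partial_sR(s,x)-\partial_sR(s,x^*)|\le Ch\,\mathfrak m(s)$. The commutator with $\eta$ is supported where $x_1\le\frac18$ and $x_1^*\ge\frac14$, so that $s\ge h/16$. By \eqref{m}, it is $O(h^{-1}h^{3+m-\eps})$. Since $\eta=1$ on the support of $R(s,x)$, we obtain
\begin{gather*}
|(\vi\partial_t+\Delta)r_h+R(s,x)|\le C\big(h\,\mathfrak m(s)+h^{2+m-\eps}\big).
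\end{gather*}
Now $|J|=\frac32h$, and the $L^2$-norm of $\mathfrak m(t-hx_1)$ on a bounded set is at most $Ch^{-1/2}\|\mathfrak m\|_{L^2(\R)}$. Therefore
\begin{gather*}
\int_J\|(\vi\partial_t+\Delta)r_h+R\|\,\d t\le C\big(h^{\frac52+2m-\eps}+h^{3+m-\eps}\big)=o(h^{2+2m}).
\end{gather*}
For $t\notin J$ we have $|s|\ge c(h+|t|)$ on the support of $R$, so $\int_{\R\setminus J}\|R\|\,\d t=O(h^{3+m-\eps})$. With \eqref{Fh}, this proves the first estimate in 2).

By \eqref{plow} and \eqref{dist}, $\int_J|p_h|^{m-1}\d t\le Ch^m$ for every $x$. As $|r_h|\le Ch^{2+2m-\eps}$, the second estimate in 2) follows.

At $t=0$ the second term of $r_h$ vanishes, and $s\le-h/4$ on the support of the first. At $t=\frac32h$ we have $s\ge h/4$ on the support of the first term, and $s\le-h/4$ on the support of the second. At that time, $x_1^*=3-x_1$ and $-s/h^2=(x_1-\frac32)/h$. So 3) follows from \eqref{m} and \eqref{mom}.
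\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{comp}]
We may assume that $B_\star=\{|x'|<r\}$. Write $x'=(y,z)\in\R^2\times\R^n$, with $n=N-3\ge197$. Put
\begin{gather*}
\omega=\lambda^{0.333},\qquad\Lambda=\lambda^{0.083},\qquad\mu=\lambda^{0.001}.
\end{gather*}
These exponents are chosen so that
\begin{gather}\label{exp}
\omega^3/\lambda\to0,\qquad\Lambda^4/\omega\to0,\qquad(\mu/\Lambda)^{n/4}\le\lambda^{-4}.
\end{gather}
Let $A=r/20$, $\sigma=\frac12A\sin(\tau/T)$ and
\begin{gather*}
K'=[A,A+\sigma]^2\times\{|z|\le A\}.
\end{gather*}
Fix a smooth even function $\mathsf c$ on $\R$ which is nondecreasing on $[0,\infty)$, vanishes exactly on $[-2\sigma,2\sigma]$, and equals $1$ near infinity. With $\omega_1=\omega$ and $\omega_2=\omega+1/T$, consider the potential
\begin{gather*}
Q^0=\omega_1^2y_1^2+\omega_2^2y_2^2+\big(\mu^2+\Lambda^2\mathsf c(y_1-y_2)\big)|z|^2.
\end{gather*}
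The two oscillators in $y$ serve as a clock. They start in phase and slowly drift apart, which raises the frequency of the oscillator in $z$ from $\mu$ to the order $\Lambda$.

\textbf{Step 1: the clock.} For $y\in[A,A+\sigma]^2$ and $0\le t\le T$, let
\begin{gather*}
\ell(t,y)=y_1\cos2\omega_1t-y_2\cos2\omega_2t=\Re\big(e^{2\vi\omega t}(y_1-y_2e^{2\vi t/T})\big),\\
\bar{\mathsf c}(t,y)=\frac1{2\pi}\int_0^{2\pi}\mathsf c\Big(\Re\big(e^{\vi\theta}(y_1-y_2e^{2\vi t/T})\big)\Big)\d\theta,\qquad
\mathcal J(t,y)=\int_0^t\big(\mathsf c(\ell)-\bar{\mathsf c}\big)\d t'.
\end{gather*}
An integration by parts shows that $\mathcal J$ and its derivatives in $y$ are $O(1/\omega)$. The function $\bar{\mathsf c}$ is smooth and independent of $\lambda$. It is a nondecreasing function of
\begin{gather*}
|y_1-y_2e^{2\vi t/T}|^2=(y_1-y_2)^2+4y_1y_2\sin^2(t/T).
\end{gather*}
So it is nondecreasing in $t$, it vanishes near $t=0$, and it has a positive lower bound for $t\ge\tau$. Extend it by zero to $t<0$. The Landau--Kolmogorov inequality $\|v^{(k)}\|_\infty\le C\|v\|_\infty^{1-k/l}\|v^{(l)}\|_\infty^{k/l}$ on the half-line $(-\infty,t]$ gives $|\partial_t^k\bar{\mathsf c}|\le C\bar{\mathsf c}^{\,1-\eps}$. Hence $\varpi=(\mu^2+\Lambda^2\bar{\mathsf c})^{1/2}$ satisfies
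\begin{gather}\label{slow}
|\partial_t^k(\varpi^2)|\le C\Lambda^\eps\varpi^2,\qquad k=1,2.
\end{gather}

\textbf{Step 2: adiabatic compression.} For fixed $y$, let $\mathcal S(t)$ be the unitary propagator of
\begin{gather*}
\vi\Phi_t+\Delta_z\Phi=\varpi^2|z|^2\Phi,
\end{gather*}
and let $\Phi(t)=\mathcal S(t)\varphi$. As the Hamiltonian is quadratic,
\begin{gather}\label{heis}
\mathcal S(t)^{-1}z\,\mathcal S(t)=Xz-\vi Y\nabla_z,\qquad
\mathcal S(t)^{-1}(-2\vi\nabla_z)\mathcal S(t)=\dot Xz-\vi\dot Y\nabla_z.
\end{gather}
Here $X$ and $Y$ are real, and $Z=X+\vi\mu Y$ solves $\ddot Z+4\varpi^2Z=0$ with $Z(0)=1$, $\dot Z(0)=2\vi\mu$. Put $L=(\mu/\varpi)^{1/2}$, $\vartheta=2\int_0^t\varpi\,\d t'$ and $Z=LG(\vartheta)$. Then
\begin{gather*}
G''+G=-\frac{\ddot L}{4\varpi^2L}\,G,\qquad G(0)=1,\quad G'(0)=\vi.
\end{gather*}
By \eqref{slow}, the integral in $\vartheta$ of the modulus of the coefficient on the right is $O(\Lambda^\eps/\mu)$, which tends to $0$. Gronwall's lemma gives $|G|,|G'|\le2$ for large $\lambda$. Thus
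\begin{gather}\label{XY}
|X|\le2L\le2,\qquad|Y|\le2L/\mu,\qquad|\dot X|+|\dot Y|\le C\Lambda.
\end{gather}
By Duhamel's formula,
\begin{gather*}
\nabla_y\mathcal S(t)=-\vi\Lambda^2\mathcal S(t)\int_0^t\nabla_y\bar{\mathsf c}\ \mathcal S(t')^{-1}|z|^2\mathcal S(t')\,\d t'.
\end{gather*}
Using this repeatedly, with \eqref{heis} and \eqref{XY}, we obtain
\begin{gather}
\big\||z|^k\partial_y^\alpha\partial_z^{\alpha'}\Phi(t)\big\|\le C\Lambda^{2|\alpha|+|\alpha'|}\quad\text{for }0\le t\le T,\label{Phi1}\\
\big\||z|^k\Phi(t)\big\|\le C(\mu/\Lambda)^{k/2}\quad\text{for }\tau\le t\le T.\label{Phi2}
\end{gather}

\textbf{Step 3: the transversal wave.} Let $\mathcal H=-\Delta_y+\omega_1^2y_1^2+\omega_2^2y_2^2$ and
\begin{gather*}
\widetilde\Phi=e^{-\vi\Lambda^2\mathcal J|z|^2}\Phi,\qquad\psi^0=e^{-\vi t\mathcal H}\widetilde\Phi.
\end{gather*}
The function $\widetilde\Phi$ also satisfies \eqref{Phi1}. In $L^2$,
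\begin{gather*}
\vi\widetilde\Phi_t+\Delta_z\widetilde\Phi-\big(\mu^2+\Lambda^2\mathsf c(\ell)\big)|z|^2\widetilde\Phi
=\big[\Delta_z,e^{-\vi\Lambda^2\mathcal J|z|^2}\big]\Phi=O(\Lambda^3/\omega).
\end{gather*}
We have
\begin{gather}\label{osc}
e^{\vi t\mathcal H}y_ke^{-\vi t\mathcal H}=y_k\cos2\omega_kt-\vi\,\frac{\sin2\omega_kt}{\omega_k}\,\partial_{y_k}.
\end{gather}
By Lemma~\ref{weyl}, the operator $e^{\vi t\mathcal H}\mathsf c(y_1-y_2)e^{-\vi t\mathcal H}-\mathsf c(\ell)$ has norm $O(1/\omega)$ from $H^1(\R^2)$ to $L^2(\R^2)$. We apply it to $\Lambda^2|z|^2\widetilde\Phi$ and find
\begin{gather*}
\|(\vi\partial_t+\Delta-Q^0)\psi^0\|\le C\Lambda^4/\omega.
\end{gather*}
From \eqref{Phi1} and the time derivative of \eqref{osc}, we also get $\|\psi^0\|_{H^k}\le C\omega^k$.

Next we localize. Use the second part of Lemma~\ref{weyl}, with a function which vanishes on the ball of radius $4A$ and equals $1$ outside the ball of radius $5A=r/4$. By \eqref{heis} and \eqref{XY}, the $L^2$-norm of $\psi^0$ on $\{|z|\ge r/4\}$ is $O(\mu^{-l})$ for every $l$. By \eqref{osc} and \eqref{Phi1}, its $L^2$-norm on $\{|y|\ge r/4\}$ is $O((\Lambda^2/\omega)^l)$. By interpolation, its $H^1$-norm on $\{|x'|\ge r/2\}$ tends to $0$.

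Take $\eta,\tilde\eta\in\Dr(B_\star;[0,1])$, with $\eta=1$ for $|x'|\le r/2$ and $\tilde\eta=1$ on $\supp\eta$. Set $\psi=\eta\psi^0$ and $Q=\tilde\eta Q^0$. Then $\psi(0)=\varphi$ and, uniformly on $[0,T]$,
\begin{gather}\label{psi}
\|(\vi\partial_t+\Delta-Q)\psi\|\to0,\qquad\|\psi\|\le\|\varphi\|,\qquad\|\nabla\psi\|\le C\omega,\qquad\|Q\|_{C^k}\le C_k\omega^2.
\end{gather}
Moreover, $\psi$ satisfies \eqref{Phi2}. H\"older's inequality with the weight $(1+(\Lambda/\mu)^{1/2}|z|)^k$, $k$ large, and \eqref{exp} give
\begin{gather}\label{narrow}
\int|\psi(t)|^{m+1}\d x'\le C(\mu/\Lambda)^{n(1-m)/4}\le C\lambda^{-4(1-m)}\quad\text{for }\tau\le t\le T.
\end{gather}

\textbf{Step 4: from the potential to the boundary.} Set
\begin{gather*}
E=(1+\lambda^{-2}Q)^{1/2},\qquad\xi=x_1E(x'),\\
S(t,\xi)=2\vi\sum_lc_le^{-\vi(\lambda+l)^2t}\sin\big((\lambda+l)\xi\big),\qquad V=S(t,\xi)\,\psi(t,x').
\end{gather*}
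Then $E\to1$ in $C^\infty$, and $V$ vanishes for $\xi=0$ and $\xi=\pi$. Estimates \eqref{V2} and \eqref{V3} follow from \eqref{psi} and \eqref{narrow}. Since $\vi S_t+S_{\xi\xi}=0$,
\begin{align*}
(\vi\partial_t+\Delta)V={}&S\,(\vi\partial_t+\Delta-Q)\psi+Q\,(S+\lambda^{-2}S_{\xi\xi})\psi\\
&+S_{\xi\xi}|\nabla_{x'}\xi|^2\psi+S_\xi\big(\psi\Delta_{x'}\xi+2\nabla_{x'}\xi\cdot\nabla\psi\big).
\end{align*}
By \eqref{psi}, the four terms have $L^2$-norms $o(1)$, $O(\omega^2/\lambda)$, $O(\omega^4/\lambda^2)$ and $O(\omega^3/\lambda)$. All of these tend to $0$. Finally, $|S(0,\xi)-S(0,x_1)|\le C\omega^2/\lambda$. This proves \eqref{V1}.
\end{proof}

\section{Proof of the failure of finite time extinction}\label{pfmain}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
The order of the choices matters. We fix the interior part of the background first, then the frequencies and the domain, and the boundary layer last.

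\textbf{Step 1: the interior part.} For $j\ge1$, let $K_j'$ be given by Proposition~\ref{comp} with $B_\star=B_j$, $\tau=j^{-2}$ and $T=j$. With these sets, define $t_j$, $\zeta$ and $\Ui$ as in Section~\ref{blocks}. We take $\phi$ supported in
\begin{gather*}
\mathcal Q=[\tfrac14T_0,\tfrac34T_0]\times[\tfrac1{16},\tfrac{11}4]\times\tfrac12\overline B.
\end{gather*}
Choose a test function $\varphi_j$ in the interior of $K_j'$ with $\|\varphi_j-\mathbf 1_{K_j'}\|\le j^{-1}|K_j'|^{1/2}$. Let $\Sigma_j$ be the $j$-th partial sum of the Fourier series of $\mathbf 1_{[2,5/2]}$ on $(-\pi,\pi)$. Its coefficients satisfy $(\sum|c_l|)^2\le Cj$.

\textbf{Step 2: the frequencies.} For a large integer $\lambda_j$, let $E_j$ and $V_j$ be given by Proposition~\ref{comp}, with $\varphi_j$ and $\Sigma_j$. Let $p_j$, $f_j$ and $r_j$ be the functions $p_h$, $F_h$ and $r_h$ of Proposition~\ref{emit}, with $h=h_j=1/\lambda_j$ and $\tau=\min\{\theta_j,j^{-2}\}$. Put
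\begin{gather*}
s_j=t_j+\tfrac32h_j,\qquad t_j^\star=s_j+j^{-2},\qquad A_j=h_j^{2+2m}|K_j'|^{1/2},\\
W_j(t)=\gamma h_j^{2+2m}e^{-\frac32\vi\lambda_j}V_j(t-s_j).
\end{gather*}
For fixed $j$, \eqref{V3} gives
\begin{gather*}
\int_{t_j^\star}^{s_j+j}\!\!\int|W_j|^{m+1}\d x\,\d t\le C_j\,h_j^{2(1-m)^2}A_j^2.
\end{gather*}
We choose $\lambda_j\ge j$ so large that:
\begin{itemize}
\item $C_jh_j^{2(1-m)^2}\le1/j$;
\item each error $o(h^{2+2m})$ in Proposition~\ref{emit} is at most $A_j/j$, and the error $o(h^{4+4m})$ is at most $A_j^2/j$;
\item the left side of \eqref{V1} is at most $j^{-2}|K_j'|^{1/2}$;
\item $\|f_j\|_{C^j}+\|E_j-1\|_{C^j}\le2^{-j}/100$.
\end{itemize}
As $j\to\infty$, we have $\Sigma_j\to\mathbf 1_{[2,5/2]}$ in $L^2(-\pi,\pi)$. Therefore
\begin{gather}\label{match}
\|r_j(s_j)-W_j(s_j)\|+\int_{s_j}^{s_j+j}\|(\vi\partial_t+\Delta)W_j\|\,\d t=o(A_j).
\end{gather}
It follows that $\|W_j(t)\|=(2^{-1/2}|\gamma|+o(1))A_j$ on $[s_j,s_j+j]$. So $M_j=\|W_j(t_j^\star)\|$ is comparable to $A_j$.

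\textbf{Step 3: the domain and the background.} Let $\Omega_0$ be a bounded convex $C^\infty$ domain with $\Omega_0\cap(\R\times B)=(0,\pi)\times B$. Set
\begin{gather*}
E=1+\sum_j(E_j-1),\qquad\Omega=\big\{x\in\R^N;\ (x_1E(x'),x')\in\Omega_0\big\}.
\end{gather*}
The function $E$ is smooth. So $\Omega$ is a bounded $C^\infty$ domain, diffeomorphic to $\Omega_0$, and it contains $(0,3)\times B$. Larger frequencies bring it as close to $\Omega_0$ as we wish. As $E=E_j$ on $B_j$, each $W_j$ is admissible in $\Omega$. By Step~2, conditions \eqref{c1} and \eqref{c3} hold.

Take $\chi\in\Dr((0,T_0)\times(0,3)\times B;[0,1])$, equal to $1$ near $\mathcal Q$. Apply Proposition~\ref{layer} with $d_0$ smaller than the minimum of $d$ on $\supp\chi$. Set
\begin{gather*}
U=\chi\Ui+\vi(1-\chi)\Ub,\qquad f_0=\cP(U).
\end{gather*}
At the points of $\supp\chi$ where $\chi<1$, we have $\Im(U)=\chi b+(1-\chi)\Ub>0$. So in $(0,T_0)\times\Omega$ the function $U$ is smooth and nonzero away from $\{\zeta=0\}$. Near that set $f_0=\cP(\Ui)$, and outside $\supp\chi$ we have $f_0=\vi\cP(\Ub)$. Hence $f_0$ is smooth on $[0,\infty)\times\overline\Omega$, flat at $t=0$, and zero for $t\ge T_0$. By uniqueness, $u_{f_0}=U$. This proves Property~1).

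\textbf{Step 4: verification of \eqref{c2}.} Let $j$ be large, and let $p=U+(p_j-\Ui)$. Then $p=p_j$ on $\mathcal Q$, $p(0)=0$ and $p(t_j^\star)=U(t_j^\star)$. We apply Proposition~\ref{stab} to $u=u_{f_0+f_j}$ three times, always with this $p$.

On $(0,t_j)$ we take $w=p$, and on $(t_j,s_j)$ we take $w=p+r_j$. Proposition~\ref{emit}, \eqref{E} and \eqref{match} give
\begin{gather*}
\|u(s_j)-p(s_j)-W_j(s_j)\|=o(A_j).
\end{gather*}

On $(s_j,t_j^\star)$ we take $w=p+W_j$. The integral of $\|e\|$ is $o(A_j)$, by Proposition~\ref{emit} and \eqref{match}. By Propositions~\ref{layer} and~\ref{emit} and Step~3,
\begin{gather*}
|p(t,x)|\ge c\min\{d(x),\dist(t,\cT)\}\quad\text{for }s_j\le t\le t_j^\star,
\end{gather*}
with $c>0$ independent of $j$. For $|x'|\le\frac12$ we have $d(x)\ge c\min\{x_1E,\pi-x_1E\}$, so $\int d(x)^{m-1}\d x_1\le C$. Thus \eqref{E}, \eqref{V2} and \eqref{dist} give
\begin{gather*}
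\int_{s_j}^{t_j^\star}\!\!\int_\Omega\cE(p,w)\,\d x\,\d t
\le CA_j^2\Big(j\cdot j^{-2}+\int_{t_\infty}^{t_j^\star}\dist(t,\cT)^{m-1}\d t\Big)=o(A_j^2).
\end{gather*}
We conclude that $\|u(t_j^\star)-U(t_j^\star)-W_j(t_j^\star)\|=o(A_j)$, which is \eqref{c2}. Property~2) now follows from Theorem~\ref{crit}.
\end{proof}

\appendix
\section{Appendix}

For $l\in\{0,1\}$, let $\mathcal X_l$ be the Fr\'echet space of smooth functions $v$ on $(0,\infty)$ such that $|(\xi\partial_\xi)^kv|\le C\xi^l(1+\xi)^{-M}$ for all $k$ and $M$.

\begin{lem}\label{profile}
There is a unique $P\in1+H^1(0,\infty)$ such that
\begin{gather*}
P''+a\big(g(P)-1\big)=0,\qquad P(0)=0.
\end{gather*}
Its modulus is comparable to $\min\{\xi,1\}$, we have $|(\xi\partial_\xi)^kP|\le C_k|P|$, and $P-1,P'\in\mathcal X_0$. For any $v\in\mathcal X_0$, the equation $\psi''+ag'(P)\psi=v$ has a unique solution $\psi\in\mathcal X_1$. The map $v\mapsto\psi$ is $\R$-linear and continuous.
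\end{lem}

\begin{proof}[\bf Proof]
Put $w=P-1$, and multiply the equation by $-\vi e^{-\vi\theta_0}$, where $\theta_0\in(0,\frac\pi2)$ is as in \eqref{g2}. The weak formulation is $w(0)=-1$ and
\begin{gather*}
\mathfrak a(w,\varphi):=\Re\int_0^\infty\vi e^{-\vi\theta_0}\Big(w'\overline{\varphi'}-a\big(g(1+w)-1\big)\overline\varphi\Big)\d\xi=0
\quad\text{for all }\varphi\in H^1_0(0,\infty).
\end{gather*}
By \eqref{g1} and \eqref{g2}, the associated operator is continuous and strictly monotone, and it has linear growth. Moreover,
\begin{gather*}
\mathfrak a(w,w)\ge cD,\qquad D=\int_0^\infty\big(|w'|^2+(1+|w|)^{m-1}|w|^2\big)\d\xi.
\end{gather*}
Differentiating $\int_0^{|w|}(1+r)^{(m-1)/2}r\,\d r$ gives $\|w\|_\infty^{(m+3)/2}\le C(1+D)$. Hence $\|w\|_{H^1}^2\le C(1+D)^{5/3}$, and the operator is coercive. The Minty--Browder theorem gives a unique solution, and the equation shows that $w\in H^2(0,\infty)$.

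If $P'(0)=0$, testing the equation with $w$ gives $\mathfrak a(w,w)=0$, which is absurd. If $P(\xi_0)=0$ for some $\xi_0>0$, then $P(\xi_0+\cdot)=P$ by uniqueness, which contradicts $P\to1$. So $|P|$ is comparable to $\min\{\xi,1\}$, and $P$ is smooth on $(0,\infty)$.

The form of the linear equation is bounded on $H^1_0(0,\infty)$, by Hardy's inequality. It is coercive, by \eqref{g2} and the boundedness of $P$. The Lax--Milgram theorem gives a unique solution $\psi\in H^1_0(0,\infty)$.

We now test the two equations with $\vartheta^2w$ and $\vartheta^2\psi$, where $\vartheta$ is a bounded truncation of $(1+\delta\xi/M)^M$. As $|\vartheta'|\le\delta\vartheta$, coercivity absorbs the terms containing $\vartheta'$ when $\delta$ is small. So $(1+\xi)^Mw$ and $(1+\xi)^M\psi$ lie in $H^1$. By the equations and Hardy's inequality, they lie in $H^2$. This gives the stated bounds on $w$, $w'$, $\psi$ and $\xi\psi'$. The others follow by induction, on applying $(\xi\partial_\xi)^k$ to the equations.
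\end{proof}

\begin{lem}\label{weyl}
Let $M_1,M_2$ be real $k\times n$ matrices, with $|M_1|\le2$, $|M_2|\le1$ and $M_1M_2^{\sf T}$ symmetric. Then the components of $\mathsf q=M_1x-\vi M_2\nabla$ are commuting self-adjoint operators on $L^2(\R^n)$. Let $\eta\in C^\infty(\R^k)$ be constant outside a compact set. Then
\begin{gather*}
\|\eta(\mathsf q)v-\eta(M_1x)v\|\le C|M_2|\,\|v\|_{H^1}.
\end{gather*}
If $\eta$ vanishes near $M_1(\supp v)$, then $\|\eta(\mathsf q)v\|\le C_l|M_2|^l\|v\|_{H^l}$ for every $l$. The constants do not depend on $M_1$, $M_2$ or $v$.
\end{lem}

\begin{proof}[\bf Proof]
Write $\eta(X)=\int e^{\vi\theta\cdot X}\d\hat\eta(\theta)$, where the measure $\hat\eta$ has finite moments of all orders. Then
\begin{gather*}
\eta(\mathsf q)v(x)=\int e^{\vi\theta\cdot M_1x}\Big[e^{\frac\vi2\theta\cdot M_1M_2^{\sf T}\theta}\,v(x+M_2^{\sf T}\theta)\Big]\d\hat\eta(\theta).
\end{gather*}
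Expand the bracket in powers of $M_2$ up to order $l-1$. The remainder has $L^2$-norm at most $C|M_2|^l(1+|\theta|)^{2l}\|v\|_{H^l}$. After integration, the first term is $\eta(M_1x)v(x)$. Each of the others is a sum of products of a derivative of $\eta$ at $M_1x$ and a derivative of $v$ at $x$. Both assertions follow.
\end{proof}

\end{document}
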